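\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\st}[3]{\langle #1;#2,#3\rangle}
\newcommand{\near}{\mathrel{\delta}}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{De Vries powers of arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the axiomatization of de Vries powers, and the resulting duality for compact Hausdorff spaces, from totally ordered integral domains to all nontrivial algebras $A$ ordered as meet-semilattices. The order need not be compatible with the operations, so every nontrivial algebra admits such an order. We prove that de Vries powers of $A$ are the complete proximity Specker $A$-algebras, and that their category is dually equivalent to the category of compact Hausdorff spaces. This solves a problem of Bezhanishvili, Marra, Morandi, and Olberding. We also show that meets are necessary for continuous maps to induce morphisms of the required kind.

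In particular, each indecomposable commutative ring yields a duality stated in ring-theoretic terms, with no order assumed. For a lattice-ordered group, we prove that de Vries-style axioms alone describe the morphisms iff the group is directly indecomposable, and that no cancellation-type axiom is needed for the objects iff it is simple.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Boolean power} $A[B]$ of an algebra $A$ by a Boolean algebra $B$ is obtained by attaching elements of $A$ to the pieces of finite partitions of $B$ and computing piece by piece \cite{Fos53}. Equivalently, it is the algebra of locally constant $A$-valued functions on the Stone space of $B$ \cite{BN80}. Bezhanishvili, Marra, Morandi, and Olberding \cite{BMMO} carried this construction over to compact Hausdorff spaces, and called the result a \emph{de Vries power}. Boolean powers can be formed from any algebra, but de Vries powers have been axiomatized only for totally ordered integral domains. Our goal is to remove this restriction.

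The construction rests on de Vries duality \cite{deV62}. A \emph{proximity} on a Boolean algebra $B$ is a relation $\prec$ such that:
\begin{enumerate}
\item[(DV1)] $1\prec1$.
\item[(DV2)] If $e\prec k$, then $e\le k$.
\item[(DV3)] If $e'\le e\prec k\le k'$, then $e'\prec k'$.
\item[(DV4)] If $e\prec k,l$, then $e\prec k\wedge l$.
\item[(DV5)] If $e\prec k$, then $\neg k\prec\neg e$.
\item[(DV6)] If $e\prec k$, then $e\prec l\prec k$ for some $l$.
\item[(DV7)] If $k\ne0$, then $0\ne e\prec k$ for some $e$.
\end{enumerate}
When $B$ is complete, $(B,\prec)$ is a \emph{de Vries algebra}. A \emph{de Vries morphism} is a map $\sigma$ such that:
\begin{enumerate}
\item[(M1)] $\sigma(0)=0$.
\item[(M2)] $\sigma(e\wedge k)=\sigma(e)\wedge\sigma(k)$.
\item[(M3)] If $e\prec k$, then $\neg\sigma(\neg e)\prec\sigma(k)$.
\item[(M4)] $\sigma(k)=\bigvee\{\sigma(e):e\prec k\}$.
\end{enumerate}
With the composition $(\tau\star\sigma)(k)=\bigvee\{\tau\sigma(e):e\prec k\}$, de Vries algebras form a category $\mathbf{DeV}$. De Vries proved that it is dually equivalent to the category $\mathbf{KHaus}$ of compact Hausdorff spaces. A space $X$ corresponds to its algebra $\RO(X)$ of regular open sets, with $U\prec V$ iff $\Cl(U)\subseteq V$. A continuous map $\varphi$ corresponds to $\widehat\varphi(U)=\Int\,\Cl\,\varphi^{-1}(U)$.

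For a totally ordered algebra $A$, the de Vries power of $A$ by $X$ is the algebra $FN(X,A)$ of finitely valued normal functions, with a natural proximity \cite[Def.~3.3]{BMMO}. Normal functions go back to Dilworth \cite{Dil50}. If $A$ is a totally ordered domain, the main results of \cite{BMMO} identify de Vries powers with proximity Baer Specker $A$-algebras, and show that their category $\mathbf{PBSp}_A$ is dually equivalent to $\mathbf{KHaus}$. The problem of axiomatizing de Vries powers of other algebras is raised at the end of \cite[Sec.~3]{BMMO}.

Later, Bezhanishvili, Carai, Morandi, and Olberding \cite{BCMO} gave a choice-free proof that $\mathbf{PBSp}_A$ is equivalent to $\mathbf{DeV}$, again for a totally ordered domain. They observed that the cancellation law among the proximity axioms makes the domain hypothesis essential to that definition \cite[Rem.~4.2(4)]{BCMO}. The related dualities in \cite{BCMO2,BM26} are over $\mathbb R$. We know of no treatment that goes beyond totally ordered domains. By contrast, for Stone spaces the corresponding duality holds over every indecomposable commutative ring \cite[Cor.~3.9]{BMMOa}.

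In this article $A$ is any algebra with at least two elements that is ordered as a meet-semilattice. We axiomatize de Vries powers of $A$ by seven axioms, one for each of (DV1)--(DV7) (Theorem~\ref{thm:objects}). We prove, without choice, that their category is equivalent to $\mathbf{DeV}$, and deduce that it is dually equivalent to $\mathbf{KHaus}$ (Theorem~\ref{thm:duality}). This covers all totally ordered algebras, which solves the problem of \cite{BMMO}, as well as all lattice-ordered groups and rings. It also covers algebras given without an order, since we may declare one element to be least and the others to be incomparable. The range of the theorem is exact in the following sense. Over a partially ordered set that is not a meet-semilattice, even the inclusion of a point into $[0,1]$ induces no map satisfying the analogue of (M4) (Proposition~\ref{prop:sharp}).

We then ask how many axioms are needed when $A$ has more structure. Over a lattice-ordered group, the analogues of (M2)--(M4), together with preservation of constants, describe the morphisms iff the group is directly indecomposable (Theorem~\ref{thm:rigid}). Over a lattice-ordered group or ring, the axiom that replaces cancellation is superfluous iff there are no nontrivial $\ell$-ideals (Theorem~\ref{thm:simple}). These results are new even for totally ordered domains, where they shorten the definitions of \cite{BMMO} and determine the cases left unspecified in \cite[Rem.~4.3(2)]{BMMO}.

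Describing the proximity and the morphisms through level sets is an idea we take from \cite{BMMO,BCMO}. The proofs there use decreasing decompositions, which require subtraction and a total order. We replace these by Lemma~\ref{lem:lift}, and we replace cancellation by a strengthening of (DV5).

The article is organized as follows. Section~2 constructs de Vries powers, and Section~3 axiomatizes them. Section~4 treats morphisms and proves the duality. Section~5 specializes to rings and chains, and Section~6 to lattice-ordered groups and rings.

\section{Finitely valued normal functions}

Throughout, $A$ is an algebra of finitary type with at least two elements, ordered as a meet-semilattice. We count $\wedge$ among its operations, and assume nothing about how the other operations interact with the order.

A \emph{partition} of a Boolean algebra $B$ is a finite set of pairwise disjoint nonzero elements with join $1$. An element $s$ of $A[B]$ is given by a partition $P$ and a family $(s_p)_{p\in P}$ in $A$, two families being identified if they agree on a common refinement. We say that $P$ is \emph{adapted} to $s$. Finitely many elements have a common adapted partition, on which the operations and the order are computed coordinatewise. We write $a$ for the constant with value $a\in A$.

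Set $\bv{s\le t}=\bigvee\{p:s_p\le t_p\}$, and define $\bv{s=t}$ similarly. We say that $s=t$ \emph{on} $e$ if $e\le\bv{s=t}$. The elements $\bv{a\le s}$, for $a\in A$, are the \emph{level sets} of $s$. They determine $s$, because $s\le t$ iff $\bv{a\le s}\le\bv{a\le t}$ for all $a$. Also, $\bv{a\le s\wedge t}=\bv{a\le s}\wedge\bv{a\le t}$.

Let $\st est$ be the element equal to $s$ on $e$ and to $t$ on $\neg e$. A \emph{step} is an element $\st eba$ with $a<b$ in $A$. Its level set at $c$ is $1$ if $c\le a$, is $e$ if $c\le b$ and $c\not\le a$, and is $0$ otherwise.

By a \emph{meet map} we mean a map between Boolean algebras that preserves $0$, $1$, and $\wedge$. De Vries morphisms are meet maps, since (M1) and (M3) give $\sigma(1)=1$.

\begin{lemma}\label{lem:lift}
Let $\sigma:B\to C$ be a meet map and $P$ a partition of $B$. For $\varnothing\ne G\subseteq P$, set
\[
w_G=\sigma\Bigl(\bigvee G\Bigr)\wedge\bigwedge_{p\in G}\neg\sigma\Bigl(\bigvee(G\setminus\{p\})\Bigr).
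\]
\begin{enumerate}
\item The nonzero $w_G$ form a partition of $C$, and $w_G\wedge\sigma(\neg p)=0$ for $p\in G$.
\item For each $s\in A[B]$ there is a unique $\sigma_*(s)\in A[C]$ such that
\[
\bv{a\le\sigma_*(s)}=\sigma(\bv{a\le s})\quad\text{for all }a\in A.
\]
If $P$ is adapted to $s$, then $\sigma_*(s)=\bigwedge_{p\in G}s_p$ on $w_G$.
\item The map $\sigma_*$ fixes constants, preserves meets, and sends each step $\st eba$ to $\st{\sigma(e)}ba$. It commutes with every meet-preserving map $A\to A$, applied coordinatewise. Moreover, $(\tau\sigma)_*=\tau_*\sigma_*$ for each meet map $\tau$ on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $H\subseteq P$ put $u_H=\sigma(\bigvee H)$. Then $u_\varnothing=0$, $u_P=1$, and $u_G\wedge u_H=u_{G\cap H}$. If $p\in G\setminus H$, then $w_G\wedge u_H\le u_{G\setminus\{p\}}$, so $w_G\wedge u_H=0$. This shows that the $w_G$ are pairwise disjoint, and taking $H=P\setminus\{p\}$ gives the second assertion. Since $u_H=w_H\vee\bigvee_{p\in H}u_{H\setminus\{p\}}$ for $H\ne\varnothing$, induction on $|H|$ yields
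\[
u_H=\bigvee\{w_G:\varnothing\ne G\subseteq H\}.
\]
In particular, the $w_G$ have join $1$.

(2) Let $t$ be equal to $\bigwedge_{p\in G}s_p$ on $w_G$, and let $H=\{p:a\le s_p\}$. Then $\bv{a\le t}$ is the join of the $w_G$ with $G\subseteq H$, which is $u_H=\sigma(\bv{a\le s})$. Uniqueness holds because level sets determine elements.

(3) The statement about maps $A\to A$ follows from the explicit formula in (2). The rest follows by comparing level sets.
\end{proof}

Let $X$ be a compact Hausdorff space. As in \cite{BMMO}, call a finitely valued $f:X\to A$ \emph{normal} if $f^{-1}(\up a)$ is regular open for all $a\in A$, and let $FN(X,A)$ be the set of such functions. The set of all finitely valued functions is $A[\mathcal P(X)]$, and there $\bv{a\le f}=f^{-1}(\up a)$. The inclusion $\iota:\RO(X)\to\mathcal P(X)$ and the map $\nu=\Int\,\Cl\,\Int:\mathcal P(X)\to\RO(X)$ are meet maps. We call $f^\#=\iota_*\nu_*(f)$ the \emph{normalization} of $f$.

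\begin{proposition}\label{prop:normal}
The map $\iota_*$ is a bijection from $A[\RO(X)]$ onto $FN(X,A)$ that preserves level sets. If $P$ is adapted to $s$, then $\iota_*(s)$ has the constant value $s_p$ on each $p\in P$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift}(2), $\iota_*(s)$ has the same level sets as $s$. So it is normal, and $\iota_*$ is one-to-one. If $f$ is normal, then $f$ and $\iota_*\nu_*(f)$ have the same level sets, hence are equal. The last assertion holds because $w_{\{p\}}=p$.
\end{proof}

We identify $FN(X,A)$ with $A[\RO(X)]$. Normal functions that agree on a dense open set have the same level sets. Thus, the value of an operation in $FN(X,A)$ is the unique normal function that agrees with the pointwise value on a dense open set. For totally ordered $A$, these are the operations of \cite[Sec.~3]{BMMO}.

\begin{definition}\label{def:power}
A proximity on $B$ \emph{induces} the following relation on $A[B]$:
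\[
s\prec t\quad\text{iff}\quad\bv{a\le s}\prec\bv{a\le t}\text{ for all }a\in A.
\]
If $(B,\prec)$ is a de Vries algebra, then $(A[B],\prec)$ is the \emph{de Vries power of $A$ by $(B,\prec)$}. For $B=\RO(X)$, we call it the de Vries power of $A$ by $X$.
\end{definition}

For totally ordered $A$ this is \cite[Def.~3.3]{BMMO}. The level sets of steps show that
\begin{equation}\label{eq:steps}
\st eba\prec\st kba\quad\text{iff}\quad e\prec k\qquad(a<b).
\end{equation}
Say that $e,k\in B$ are \emph{near}, and write $e\near k$, if $e\not\prec\neg k$. By (DV1)--(DV5), nearness is symmetric, and $e$ is near a finite join iff it is near one of its terms. The next lemma uses only these facts, and holds for any partially ordered set $A$.

\begin{lemma}\label{lem:near}
Let $P$ be adapted to $s$ and $t$. Then $s\prec t$ iff $s_p\le t_q$ for all $p,q\in P$ with $p\near q$.
\end{lemma}

\begin{proof}
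We have $\bv{a\le s}\prec\bv{a\le t}$ iff there are no near $p,q$ with $a\le s_p$ and $a\not\le t_q$. For one direction take $a=s_p$, and for the other use transitivity.
\end{proof}

Consequently, $\prec$ is compatible with every order-preserving operation of $A$. This is why the axioms below need not mention the operations.

\section{Proximity Specker algebras}

In this section we characterize de Vries powers abstractly. We first adapt the Specker algebras of \cite{BMMOa} to an arbitrary type, using factor congruences in place of idempotents. An \emph{$A$-algebra} is an algebra $S$ of the same type as $A$, together with a homomorphism $A\to S$.

\begin{definition}
A \emph{Specker $A$-algebra} is an $A$-algebra $S$ with congruences $\equiv_e$, indexed by a Boolean algebra $B$, such that:
\begin{enumerate}
\item[(S1)] $\equiv_1$ is equality, $\equiv_0$ is $S\times S$, ${\equiv_{e\vee k}}={\equiv_e}\cap{\equiv_k}$, and ${\equiv_{e\wedge k}}={\equiv_e}\circ{\equiv_k}$.
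\item[(S2)] If $a\equiv_e b$ for distinct $a,b\in A$, then $e=0$.
\item[(S3)] For each $s\in S$ there are a partition $P$ and $a_p\in A$ with $s\equiv_p a_p$ for all $p\in P$.
\end{enumerate}
We call $S$ \emph{complete} if $B$ is complete.
\end{definition}

Clearly $A[B]$ is a Specker $A$-algebra, where $\equiv_e$ is equality on $e$. The converse is a routine form of the sheaf representation of Boolean powers.

\begin{proposition}\label{prop:specker}
For each Specker $A$-algebra $S$ there is a canonical $A$-algebra isomorphism $S\to A[B]$ that turns $\equiv_e$ into equality on $e$.
\end{proposition}

\begin{proof}
Send $s$ to the family $(a_p)$ of (S3). By (S2), two such families agree on a common refinement, so the map is well defined. It is a homomorphism fixing constants because each $\equiv_p$ is a congruence. If $P$ is adapted to the images of $s$ and $t$, is fine enough for (S3), and refines $e$, then by (S1) and (S2), $s\equiv_e t$ iff $s\equiv_p t$ for all $p\le e$ in $P$, iff the images agree on $e$. Taking $e=1$ gives injectivity. Finally, if $e\wedge p=0$, then ${\equiv_e}\circ{\equiv_p}=S\times S$. So any element can be changed to a given constant on $p$ without being changed on $e$. Doing this for the members of a partition in turn gives surjectivity.
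\end{proof}

From now on we write Specker $A$-algebras as $A[B]$. In many cases $B$ is not additional data, as the next proposition shows. It is in the spirit of the fact that factor congruences of a semilattice form a Boolean algebra (see \cite{ST}), but we give a direct proof.

\begin{proposition}\label{prop:intrinsic}
If $A$ is directly indecomposable, then each factor congruence of $A[B]$ is $\equiv_e$ for a unique $e\in B$.
\end{proposition}

\begin{proof}
Direct decompositions $S=S_1\times S_2$ of an algebra correspond, via $D(s,t)=(s_1,t_2)$, to homomorphisms $D:S^2\to S$ with $D(s,s)=s$ and $D(D(s,t),r)=D(s,r)=D(s,D(t,r))$ \cite[Sec.~4.4]{MMT}. Let $D$ be such a map on $S=A[B]$. We claim that $D$ respects each $\equiv_e$.

Let $s\equiv_e s'$ and $t\in S$, and put $r=s\wedge s'\wedge t$. Then
\[
D(s,r)=D(s,r)\wedge s\equiv_e D(s,r)\wedge s'=D(s',r)\wedge s\equiv_e D(s',r)\wedge s'=D(s',r).
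\]
Now $D(s,t)$ is the join of $D(s,r)$ and $D(r,t)$, and likewise for $s'$. Existing joins are computed factorwise in $S\cong S/{\equiv_e}\times S/{\equiv_{\neg e}}$. Therefore, $D(s,t)\equiv_e D(s',t)$. The second variable is symmetric, so the claim holds.

For an ultrafilter $\xi$ of $B$, let $s(\xi)=s_p$, where $p\in\xi$. By the claim, $D$ induces along $s\mapsto s(\xi)$ a homomorphism $D_\xi:A^2\to A$ satisfying the same identities. As $A$ is indecomposable, $D_\xi$ is a projection. Fix $a\ne b$ and let $e=\bv{D(a,b)=a}$. Then $D_\xi$ is the first projection iff $e\in\xi$. Thus, $D(s,t)=\st est$, and the kernel of $S\to S_1$ is $\equiv_e$. Uniqueness holds because $\st eab\equiv_k a$ iff $k\le e$.
\end{proof}

\begin{definition}\label{def:prox}
A \emph{proximity} on a Specker $A$-algebra is a relation $\prec$ satisfying the following, where $a,b,c,d\in A$.
\begin{enumerate}
\item[(Q1)] $a\prec a$.
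\item[(Q2)] If $s\prec t$, then $s\le t$.
\item[(Q3)] If $s'\le s\prec t\le t'$, then $s'\prec t'$.
\item[(Q4)] If $s\prec t,r$, then $s\prec t\wedge r$.
\item[(Q5)] If $a<b$, $c<d$, and $\st eba\prec\st kba$, then $\st{\neg k}dc\prec\st{\neg e}dc$.
\item[(Q6)] If $s,s'\prec t$, then $s,s'\prec r\prec t$ for some $r$.
\item[(Q7)] If $a<t$, then $a<s\prec t$ for some $s$.
\end{enumerate}
A \emph{proximity Specker $A$-algebra} is a Specker $A$-algebra with a proximity.
\end{definition}

\begin{theorem}\label{thm:objects}
A relation on $A[B]$ is a proximity iff it is induced by a proximity on $B$, which is then unique. Consequently, the de Vries powers of $A$ are, up to isomorphism, exactly the complete proximity Specker $A$-algebras.
\end{theorem}

\begin{proof}
We may assume that $B$ is nontrivial. First let $\prec$ be induced by a proximity on $B$. Axioms (Q1)--(Q4) are checked on level sets, while \eqref{eq:steps} gives (Q5) and uniqueness. For (Q7), choose a piece $p$ with $a<t_p$, and choose $0\ne e\prec p$. Then $a<\st e{t_p}a\prec\st p{t_p}a\le t$.

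For (Q6), let $P$ be adapted to $s,s',t$. For $q\in P$, let $q^+$ be the join of the members of $P$ near $q$. Then $q\prec q^+$, so there is $q'$ with $q\prec q'\prec q^+$. Refine $P$ to a partition $W$ such that, for each $q$, each $w\in W$ is below $q'$ or below $\neg q'$. Define $r$ by
\[
r_w=\bigwedge\{t_q:q\in P,\ w\le q'\}.
\]
The set is nonempty since $W$ refines $P$. If $w\near q$, then $w\not\le\neg q'$, so $w\le q'$ and $r_w\le t_q$. Hence $r\prec t$ by Lemma~\ref{lem:near}. Next, suppose that $p\in P$, $p\near w$, and $w\le q'$. Then $p\near q'$, so $p\not\le\neg q^+$, which means that $p\near q$. Therefore, $s_p,s'_p\le t_q$. It follows that $s_p,s'_p\le r_w$ whenever $p\near w$, and so $s,s'\prec r$.

Conversely, let $\prec$ be a proximity on $A[B]$. Applying (Q5) twice shows that the condition $\st eba\prec\st kba$ does not depend on the pair $a<b$. Denote it by $e\lhd k$. By (Q1)--(Q5), $\lhd$ satisfies (DV1)--(DV5). We show that $\prec$ is the relation induced by $\lhd$. Let $P$ be adapted to $s,t$, and let $m\in A$ be the meet of all their values.

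Suppose that $s\prec t$, and let $p,q\in P$ satisfy $s_p\not\le t_q$. Put $b=s_p$ and $a=b\wedge t_q$, so that $a<b$. By (Q1), (Q3), and (Q4),
\[
\st pbm\le s\wedge b\prec t\wedge b\le\st{\neg q}ba
\qquad\text{and}\qquad a\prec\st{\neg q}ba.
\]
By (Q6), some $r\prec\st{\neg q}ba$ is above both $\st pbm$ and $a$, and hence above $\st pba$. Thus, $p\lhd\neg q$. By Lemma~\ref{lem:near}, $(s,t)$ is in the induced relation.

Now suppose that $\bv{a\le s}\lhd\bv{a\le t}$ for all $a$, and let $p\in P$. If $s_p=m$, then $\st p{s_p}m=m\prec t$. Otherwise, since $p\lhd\bv{s_p\le t}$,
\[
\st p{s_p}m\prec\st{\bv{s_p\le t}}{s_p}m\le t.
\]
Repeated use of (Q6) gives $r\prec t$ above all the elements $\st p{s_p}m$. Then $s\le r$, so $s\prec t$.

It remains to verify (DV6) and (DV7). Fix $a<b$. If $e\lhd k$, choose $r$ with $\st eba\prec r\prec\st kba$. Taking level sets at $b$ gives $e\lhd\bv{b\le r}\lhd k$. If $k\ne0$, choose $s$ with $a<s\prec\st kba$, and let $c>a$ be a value of $s$. Then $0\ne\bv{c\le s}\lhd\bv{c\le\st kba}\le k$.

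The last assertion now follows from Proposition~\ref{prop:specker}.
\end{proof}

\section{Proximity morphisms and duality}

In this section $A[B]$ and $A[C]$ are proximity Specker $A$-algebras, and $B$ and $C$ carry the proximities provided by Theorem~\ref{thm:objects}.

\begin{definition}\label{def:mor}
A map $\alpha:A[B]\to A[C]$ is a \emph{proximity morphism} if:
\begin{enumerate}
\item[(H1)] $\alpha(a)=a$ for all $a\in A$.
\item[(H2)] $\alpha(s\wedge t)=\alpha(s)\wedge\alpha(t)$.
\item[(H3)] There is $\sigma:B\to C$ satisfying (M3) such that $\alpha\st eba=\st{\sigma(e)}ba$ for all steps $\st eba$.
\item[(H4)] $\alpha(t)$ is the least upper bound of $\{\alpha(s):s\prec t\}$.
\end{enumerate}
\end{definition}

Axiom (H3) takes the place of axioms (3) and (5)--(7) of \cite[Def.~6.4]{BMMO}, which refer to the ring operations and to joins. In Sections~5 and~6 we obtain simpler forms of it.

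\begin{lemma}\label{lem:sup}
\begin{enumerate}
\item[]
\item If $\alpha$ satisfies \textup{(H2)} and \textup{(H4)} and $a<b$, then $\alpha\st kba$ is the least upper bound of $\{\alpha\st eba:e\prec k\}$.
\item Let $\rho,\sigma:B\to C$ be meet maps with $\sigma(k)=\bigvee\{\rho(e):e\prec k\}$ for all $k$. Then $\sigma_*(t)$ is the least upper bound of $\{\rho_*(s):s\prec t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s\prec\st kba$ and put $e=\bigvee\{p:s_p\not\le a\}$. For each such $p$, we have $p\le\bv{s_p\le s}\prec\bv{s_p\le\st kba}\le k$. So $e\prec k$ and $s\le\st eba\prec\st kba$. Since $\alpha$ is order preserving, the assertion follows from (H4).

(2) If $s\prec t$, then $\rho(\bv{a\le s})\le\sigma(\bv{a\le t})$ for all $a$, so $\rho_*(s)\le\sigma_*(t)$. Let $r$ be any upper bound, let $a\in A$, and let $e\prec\bv{a\le t}$. If $m$ is the meet of $a$ and the values of $t$, then $s=\st eam$ satisfies $s\prec t$ and $e\le\bv{a\le s}$. Hence $\rho(e)\le\bv{a\le\rho_*(s)}\le\bv{a\le r}$. Taking the join over $e$ gives $\bv{a\le\sigma_*(t)}\le\bv{a\le r}$. Thus, $\sigma_*(t)\le r$.
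\end{proof}

\begin{theorem}\label{thm:morphisms}
The assignment $\sigma\mapsto\sigma_*$ is a bijection from the de Vries morphisms $B\to C$ onto the proximity morphisms $A[B]\to A[C]$.
\end{theorem}

\begin{proof}
If $\sigma$ is a de Vries morphism, then $\sigma_*$ is a proximity morphism by Lemmas~\ref{lem:lift}(3) and~\ref{lem:sup}(2). Its action on steps determines $\sigma$.

Let $\alpha$ be a proximity morphism, with $\sigma$ as in (H3). By (H1) and (H2), $\sigma$ is a meet map, and by Lemma~\ref{lem:sup}(1) it satisfies (M4). So $\sigma$ is a de Vries morphism. Let $P$ be adapted to $s$, let $a\in A$, and put $N=\{p\in P:a\not\le s_p\}$. Then
\[
s\wedge a=a\wedge\bigwedge_{p\in N}\st{\neg p}a{a\wedge s_p},
\quad\text{so}\quad
\alpha(s)\wedge a=a\wedge\bigwedge_{p\in N}\st{\sigma(\neg p)}a{a\wedge s_p}.
\]
Therefore, $\bv{a\le\alpha(s)}=\bigwedge_{p\in N}\sigma(\neg p)=\sigma(\bv{a\le s})$, and $\alpha=\sigma_*$.
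\end{proof}

We now come to the main theorem.

\begin{theorem}\label{thm:duality}
Let $A$ be any algebra with at least two elements, ordered as a meet-semilattice.
\begin{enumerate}
\item The complete proximity Specker $A$-algebras and proximity morphisms form a category $\mathbf{cPSp}_A$, in which
\[
(\beta\star\alpha)(t)=\bigvee\{\beta\alpha(s):s\prec t\}.
\]
\item $\mathbf{cPSp}_A$ is equivalent to $\mathbf{DeV}$, and this does not require the axiom of choice.
\item The assignments $X\mapsto FN(X,A)$ and $\varphi\mapsto\varphi^*$, where $\varphi^*(f)=(f\circ\varphi)^\#$, define a dual equivalence between $\mathbf{KHaus}$ and $\mathbf{cPSp}_A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\alpha=\sigma_*$ and $\beta=\tau_*$. Then $\beta\alpha=(\tau\sigma)_*$. By Lemma~\ref{lem:sup}(2) with $\rho=\tau\sigma$, the join in (1) exists and $\beta\star\alpha=(\tau\star\sigma)_*$. Also, $\mathrm{id}_*$ is the identity map. So (1) follows from Theorem~\ref{thm:morphisms}, and $B\mapsto A[B]$, $\sigma\mapsto\sigma_*$ is a full and faithful functor on $\mathbf{DeV}$. By Theorem~\ref{thm:objects} and the canonical isomorphism of Proposition~\ref{prop:specker}, sending a proximity Specker $A$-algebra to its $(B,\prec)$ is a quasi-inverse. Only finitely many choices were made in each of these arguments, which proves (2).

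For (3), the set $\varphi^{-1}(f^{-1}(\up a))$ is open, so the level set of $(f\circ\varphi)^\#$ at $a$ is $\widehat\varphi(f^{-1}(\up a))$. Thus, $\varphi^*=\widehat\varphi_*$, and (3) follows from (2) and de Vries duality.
\end{proof}

Definition~\ref{def:power} makes sense for any partially ordered set $A$. However, the hypothesis of Theorem~\ref{thm:duality} cannot be weakened as long as morphisms are functions satisfying (H4). Indeed, the morphism dual to the inclusion of a point $x$ should send a function that is constant near $x$ to its value there, and this already forces meets to exist.

\begin{proposition}\label{prop:sharp}
Let $A$ be a partially ordered set, let $X=[0,1]$, and let $x=1/2$. Suppose that $\alpha:A[\RO(X)]\to A$ satisfies \textup{(H4)}, and that $\alpha(s)=a$ whenever $s=a$ on a regular open neighborhood of $x$. Then $A$ is a meet-semilattice.
\end{proposition}

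\begin{proof}
By (H4), $\alpha$ is order preserving. Let $a,b\in A$ and $t=\st{[0,x)}ab$. Suppose that $s\prec t$, and let $P$ be adapted to $s$ and refine $[0,x)$. The join $U$ of those $p\in P$ with $x\in\Cl(p)$ is a neighborhood of $x$. Each such $p$ is near $[0,x)$, so $s_p\le a$ by Lemma~\ref{lem:near}. Hence $s\le\st Uas$, and $\alpha(s)\le a$. Similarly, $\alpha(s)\le b$. By (H4), $\alpha(t)\le a,b$. If $c\le a,b$, then $c\prec t$, so $c=\alpha(c)\le\alpha(t)$. Thus, $\alpha(t)$ is the meet of $a$ and $b$.
\end{proof}

The remaining sections use two further conditions on a map $\alpha$. The first is the join axiom for morphisms of proximity frames \cite{BH14}, and the second is \cite[Def.~6.4(3)]{BMMO}.
\begin{enumerate}
\item[(J)] If $s\prec t$ and $s'\prec t'$, then $\alpha(s\vee s')\prec\alpha(t)\vee\alpha(t')$.
\item[(N)] If $s\prec t$, then $-\alpha(-s)\prec\alpha(t)$.
\end{enumerate}

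\begin{lemma}\label{lem:JN}
Every proximity morphism satisfies \textup{(J)} if $A$ is a lattice, and satisfies \textup{(N)} if $A$ is a lattice-ordered group.
\end{lemma}

\begin{proof}
Let $\alpha=\sigma_*$, let $P$ be adapted to all the elements involved, and use the notation of Lemma~\ref{lem:lift}. If $p\in G$, $q\in H$, and $p\prec\neg q$, then
\[
w_G\le\neg\sigma(\neg p)\prec\sigma(\neg q)\le\neg w_H.
\]
So if $w_G\near w_H$, then $p\near q$ for all $p\in G$ and $q\in H$. In that case $s\prec t$ gives $\bigvee_{p\in G}s_p\le\bigwedge_{q\in H}t_q$. The right side is the value of $\alpha(t)$ on $w_H$. In a lattice-ordered group, the left side is the value of $-\alpha(-s)$ on $w_G$, so (N) follows from Lemma~\ref{lem:near}. So does (J), since $\alpha(s\vee s')\le s_p\vee s'_p$ on $w_G$ for any $p\in G$.
\end{proof}

\section{De Vries powers of rings and chains}

Any set with a distinguished element $0$ is a meet-semilattice under the \emph{flat order}, in which $a\le b$ iff $a=0$ or $a=b$. So Theorem~\ref{thm:duality} applies canonically to every nontrivial group, ring, or module. Flat semilattices and chains are directly indecomposable, so in both cases Proposition~\ref{prop:intrinsic} recovers $B$ from the order of $A[B]$.

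For indecomposable rings, the order itself can be read off from the ring structure. Let $R$ be a commutative ring whose only idempotents are $0\ne1$. The Specker $R$-algebras of \cite{BMMOa} are the rings $S=R[B]$ \cite[Thm.~2.7]{BMMOa}, and $e\mapsto\st e10$ identifies $B$ with the idempotents of $S$. The flat order of $R$ induces on $S$ the order
\[
s\le t\quad\text{iff}\quad s=et\text{ for some idempotent }e.
\]

\begin{corollary}\label{cor:rings}
Let $R$ be an indecomposable commutative ring. Then $\mathbf{KHaus}$ is dually equivalent to the following category. The objects are the Specker $R$-algebras whose idempotents form a complete Boolean algebra, equipped with a relation $\prec$ satisfying \textup{(Q1)--(Q4)}, \textup{(Q6)}, and:
\begin{enumerate}
\item For idempotents $e,k$ and $0\ne a\in R$, we have $ae\prec ak$ iff $1-k\prec1-e$.
\item If $t\ne0$, then $0\ne s\prec t$ for some $s$.
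\end{enumerate}
The morphisms are the maps satisfying \textup{(H1)}, \textup{(H2)}, \textup{(H4)}, and:
\begin{enumerate}
\item[\textup{(3)}] For idempotents $e,k$ and $a\in R$, we have $\alpha(ae)=a\alpha(e)$, and $e\prec k$ implies $1-\alpha(1-e)\prec\alpha(k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The steps are the elements $ae$ with $a\ne0$. Each of (Q5) and (1) says that $ae\prec ak$ is independent of $a\ne0$, and that $e\prec k$ iff $1-k\prec1-e$. Nonzero constants are maximal, so (Q7) is (2). If $\alpha$ satisfies (H1) and (H2), then $\alpha(e)\le1$, so $\alpha(e)$ is an idempotent. Hence (H3) is (3). Now apply Theorem~\ref{thm:duality}.
\end{proof}

If $R$ is a domain, then $s\le t$ iff $st=s^2$, which is Abian's order \cite{Abi70}, and completeness means that $S$ is a Baer ring \cite[Thm.~4.3]{BMMOa}. Thus, we obtain a duality by proximity Baer Specker algebras over domains that cannot be totally ordered as rings, such as $\mathbb C$ and the finite fields. For $R=\mathbb F_2$ it is de Vries duality.

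We next turn to totally ordered algebras, the setting of the problem in \cite{BMMO}. Here morphisms can be described without mentioning steps.

\begin{proposition}\label{prop:chains}
If $A$ is totally ordered, then a map $\alpha:A[B]\to A[C]$ is a proximity morphism iff it satisfies \textup{(H1)}, \textup{(H2)}, \textup{(H4)}, and \textup{(J)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:JN}, we need only derive (H3) from the four conditions. Fix $a<b$, write $\bar e=\st eba$, and set $\sigma(e)=\sigma_{ab}(e)=\bv{\alpha(\bar e)=b}$. This is a meet map. Let $e\prec l\prec k$. By (J),
\[
b=\alpha(\bar l\vee\overline{\neg l})\le\alpha(\bar k)\vee\alpha(\overline{\neg e}).
\]
Since $A$ is a chain, $\neg\sigma(\neg e)\le\sigma(k)$. Because $\alpha(\bar e)\wedge\alpha(\overline{\neg e})=a$, we have $\alpha(\bar e)=a$ on $\sigma(\neg e)$, and hence on $\neg\sigma(k)$. So $\alpha(\bar e)\le\overline{\sigma(k)}$ for all $e\prec k$. By Lemma~\ref{lem:sup}(1), $\alpha(\bar k)\le\overline{\sigma(k)}$, and the reverse inequality is clear. The same lemma now gives (M4). By (J), $\alpha$ preserves $\prec$, so $\neg\sigma(\neg e)\le\sigma(l)\prec\sigma(k)$, which is (M3).

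It remains to see that $\sigma_{ab}$ does not depend on $a<b$. Any two intervals lie in a third, so let $a'\le a<b\le b'$ and $\tau=\sigma_{a'b'}$. From $\st k{b'}{a'}\wedge b\le\st kba$ we get $\tau\le\sigma$. If $e\prec k$, then $\sigma(e)\le\neg\sigma(\neg e)\le\neg\tau(\neg e)\le\tau(k)$. By (M4), $\sigma\le\tau$.
\end{proof}

\begin{example}
Proposition~\ref{prop:chains} fails for directly indecomposable distributive lattices. Let $A$ be the lattice of open subsets of $X=[0,1]$, which is indecomposable because $X$ is connected. Define $\alpha:FN(X,A)\to A$ by
\[
\alpha(f)=\{x:x\in f(x)\}=\bigcup_{U\in A}\bigl(U\cap f^{-1}(\up U)\bigr).
\]
Meets in $FN(X,A)$ are pointwise, so (H1) and (H2) hold. If $x\in\alpha(t)$, choose a regular open $e$ with $x\in e\prec t^{-1}(\up t(x))$. Then $s=\st e{t(x)}\varnothing\prec t$ and $x\in\alpha(s)$, which gives (H4). Let $s\prec t$ and $s'\prec t'$, and let $p$ be a piece of an adapted partition with $x\in\Cl(p)$. Then $(s\vee s')(x)\subseteq s_p\cup s'_p\subseteq t(x)\cup t'(x)$, which gives (J). But $\alpha\st eX\varnothing=e$ for each $e\in\RO(X)$, so (H3) fails.
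\end{example}

\section{De Vries powers of lattice-ordered groups}

In this section $A$ is a nonzero $\ell$-group (lattice-ordered group), written additively but not necessarily abelian. It may have further operations; for instance, it may be an $\ell$-ring. We write $ae$ for $\st ea0$, and refer to \cite{Dar95} for basic facts about $\ell$-groups.

We use the following axioms from \cite[Def.~4.2]{BMMO}, where (P2)--(P4) are our (Q2)--(Q4).
\begin{enumerate}
\item[(P5)] If $s\prec t$, then $-t\prec-s$.
\item[(P6)] If $s\prec t$ and $s'\prec t'$, then $s+s'\prec t+t'$.
\item[(P8)] If $0\le s\prec t$ and $0\le s'\prec t'$, then $ss'\prec tt'$.
\item[(P9)] If $s\prec t$, then $s\prec r\prec t$ for some $r$.
\item[(P10)] If $0<t$, then $0<s\prec t$ for some $s$.
\end{enumerate}
Call a relation on $A[B]$ a \emph{group proximity} if it satisfies (Q1)--(Q4), (P5), (P6), (P9), and (P10). If $A$ is an $\ell$-ring and (P8) also holds, call it a \emph{ring proximity}. In place of cancellation, we use the following axiom.
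\begin{enumerate}
\item[(U)] If $ae\prec ak$ for some $0<a\in A$, then $ae\prec ak$ for all $0<a\in A$.
\end{enumerate}

\begin{theorem}\label{thm:simple}
\begin{enumerate}
\item[]
\item The proximities on $A[B]$ are exactly the group proximities satisfying \textup{(U)}. If $A$ is an $\ell$-ring, then they also satisfy \textup{(P8)}.
\item Every group proximity on every $A[B]$ is a proximity iff the $\ell$-group $A$ has no $\ell$-ideals other than $0$ and $A$. For an $\ell$-ring, the same holds with ring proximities and ring $\ell$-ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A proximity satisfies (P5), (P6), and (P8) by Theorem~\ref{thm:objects} and Lemma~\ref{lem:near}. It satisfies (P9) and (P10) by (Q6) and (Q7), and (U) by \eqref{eq:steps}.

Conversely, let $\prec$ be a group proximity satisfying (U). By (Q1) and (P6), it is invariant under translation by constants, so (P10) gives (Q7). By (Q4) and (P5), $s,s'\prec t$ implies $s\vee s'\prec t$, so (P9) gives (Q6). For (Q5), note that $\st eba=(b-a)e+a$. Thus, $\st eba\prec\st kba$ and (U) give $ve\prec vk$, where $v=d-c$. Then $v(\neg k)=v-vk\prec v-ve=v(\neg e)$, and adding $c$ gives (Q5).

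(2) Let $\prec$ be a group proximity, fix $e,k$, and put $K=\{a\ge0:ae\prec ak\}$. By (Q1) and (P6), $K$ contains $0$ and is closed under sums and conjugation. If $0\le b\le a\in K$, then $be=ae\wedge b\prec ak\wedge b=bk$, so $b\in K$. If (P8) holds, then $K$ is closed under multiplication by positive elements on either side. Therefore, $K$ is the positive cone of an $\ell$-ideal, which is a ring $\ell$-ideal in the ring case. If there are no nontrivial ones, then (U) follows.

Conversely, let $I$ be an $\ell$-ideal with $0\ne I\ne A$, and let $B=\RO([0,1])$. Write $\bar s$ for the image of $s\in A[B]$ in the de Vries power $(A/I)[B]$, and set
\[
s\lhd t\quad\text{iff}\quad s\le t\text{ and }\bar s\prec\bar t.
\]
By (1) for $A/I$, this relation satisfies (Q1)--(Q4), (P5), and (P6), as well as (P8) in the ring case. If $s\lhd t$, choose $r$ with $\bar s\prec\bar r\prec\bar t$. Then $s\lhd(r\vee s)\wedge t\lhd t$, so (P9) holds. Let $t>0$. If $\bar t=0$, then $t\lhd t$. Otherwise choose $s$ with $0<\bar s\prec\bar t$; then $0<(s\vee0)\wedge t\lhd t$. So (P10) holds. But for $e=[0,1/2)$ and $a>0$, we have $ae\lhd ae$ iff $a\in I$. Thus, (U) fails.
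\end{proof}

\begin{theorem}\label{thm:rigid}
The following conditions are equivalent.
\begin{enumerate}
\item $A$ is directly indecomposable as an $\ell$-group.
\item The proximity morphisms between proximity Specker $A$-algebras are exactly the maps satisfying \textup{(H1)}, \textup{(H2)}, \textup{(H4)}, and \textup{(N)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1): Suppose that $A=A_1\times A_2$ with both factors nonzero. Equip the Boolean powers $A^2$ and $A$ with the proximity $\le$. The map $\alpha(x,y)=(x_1,y_2)$ is an $\ell$-group homomorphism fixing constants, so it satisfies the four conditions. If both coordinates of $u$ are strictly positive, then $\alpha(u,0)=(u_1,0)$ is neither $u$ nor $0$. So (H3) fails.

(1)$\Rightarrow$(2): By Lemma~\ref{lem:JN}, we need only derive (H3) for a map $\alpha:A[B]\to A[C]$ satisfying the four conditions. For $0<u\in A$, put $z_u(e)=\alpha\st eu{-u}$, so that $-u\le z_u(e)\le u$. Since $-\st eu{-u}=\st{\neg e}u{-u}$, condition (N) gives
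\begin{equation}\label{eq:z}
e\prec k\quad\text{implies}\quad -z_u(\neg e)\prec z_u(k).
\end{equation}
Fix $k$ and write $z_u=z_u(k)$. For $u,v>0$ we have $\st eu{-u}\wedge\st{\neg e}v{-v}\le-(u\wedge v)$. So if $e\prec k$, then \eqref{eq:z} yields
\[
z_u(e)\wedge(-z_v)\le z_u(e)\wedge z_v(\neg e)\le-(u\wedge v).
\]
By Lemma~\ref{lem:sup}(1), $z_u$ is the join of these $z_u(e)$. In an $\ell$-group, meets distribute over existing joins. Therefore,
\[
z_u\wedge(-z_v)\le-(u\wedge v).
\]
Taking $v=u$ shows that $|z_u|=u$. Joining both sides with $0$ shows that $z_u^+\wedge z_v^-=0$, where $z^+=z\vee0$ and $z^-=(-z)\vee0$.

Let $\xi$ be an ultrafilter of $C$. Let $A_1$ be the polar of $\{z_v^-(\xi):v>0\}$ in $A$, and let $A_2$ be the polar of $A_1$. Each $u>0$ can be written as
\[
u=z_u^+(\xi)+z_u^-(\xi)\in A_1+A_2.
\]
As $A_1$ and $A_2$ are disjoint convex $\ell$-subgroups, $A$ is their direct product. By (1), one of them is zero. Thus, either $z_u(\xi)=u$ for all $u>0$, or $z_u(\xi)=-u$ for all $u>0$. Since $\xi$ is arbitrary, there is $\sigma(k)\in C$, independent of $u$, with $z_u(k)=\st{\sigma(k)}u{-u}$. By \eqref{eq:z} and \eqref{eq:steps}, $\sigma$ satisfies (M3).

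Finally, let $a<b$ and $u=|a|\vee|b|$. The step $\st kba$ is above both $a$ and $\st ku{-u}\wedge b$, so $\alpha\st kba\ge\st{\sigma(k)}ba$. For the reverse inequality, let $e\prec k$. From $\st eba\wedge\st{\neg e}u{-u}\le a$ we get $\alpha\st eba\wedge z_u(\neg e)\le a$. By (M3), $z_u(\neg e)=u$ on $\neg\sigma(k)$. As $\alpha\st eba\le b\le u$, it follows that $\alpha\st eba\le\st{\sigma(k)}ba$. Lemma~\ref{lem:sup}(1) now gives $\alpha\st kba\le\st{\sigma(k)}ba$.
\end{proof}

\begin{corollary}\label{cor:frings}
Let $A$ be an $f$-ring with $1\ne0$ and no central idempotents other than $0$ and $1$. Then $\mathbf{KHaus}$ is dually equivalent to the category of complete Specker $A$-algebras equipped with a group proximity satisfying \textup{(U)}, and maps satisfying \textup{(H1)}, \textup{(H2)}, \textup{(H4)}, and \textup{(N)}.
\end{corollary}

\begin{proof}
Suppose that $A=A_1\times A_2$ as an $\ell$-group. The factors are polars, and hence ideals of the $f$-ring $A$. So the components of $1$ are central idempotents, and one factor is zero. Now apply Theorems~\ref{thm:duality}, \ref{thm:simple}(1), and~\ref{thm:rigid}.
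\end{proof}

This applies to every totally ordered ring with $1\ne0$, including those with zero divisors, and to the ring $C(Y)$ for every nonempty connected space $Y$. We conclude by returning to the setting of \cite{BMMO}. The two proximity axioms of \cite{BMMO} not yet stated are (P1), that $0\prec0$ and $1\prec1$, and (P7), that $s\prec t$ iff $as\prec at$ for each $0<a\in A$. Its morphisms are the maps satisfying (H2), (H4), (N), and
\begin{equation}\label{eq:old}
\alpha(0)=0,\quad\alpha(s+a)=\alpha(s)+a,\quad\alpha(s\vee a)=\alpha(s)\vee a,\quad\alpha(bs)=b\alpha(s)
\end{equation}
for all $a,b\in A$ with $b>0$.

\begin{corollary}
If $A$ is a totally ordered domain, then $\mathbf{cPSp}_A$ coincides with $\mathbf{PBSp}_A$. Moreover, for Specker $A$-algebras:
\begin{enumerate}
\item Axiom \textup{(P8)} follows from the other proximity axioms.
\item The four identities \eqref{eq:old} can be replaced by $\alpha(a)=a$ for all $a\in A$.
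\item The cancellation half of \textup{(P7)} is superfluous iff for each $a>0$ there is $b\in A$ with $ab\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
A Specker $A$-algebra is Baer iff it is complete \cite[Thm.~4.3]{BMMOa}. Axioms (P1), (P5), and (P7) imply (Q1), and (P7) implies (U). So by Theorem~\ref{thm:simple}(1), the axioms of \cite{BMMO} other than (P8) yield a proximity in our sense. Conversely, such a proximity satisfies (P7) and (P8) by Lemma~\ref{lem:near}. This identifies the objects and proves (1).

The identities \eqref{eq:old} imply (H1), so the morphisms of \cite{BMMO} are proximity morphisms by Theorem~\ref{thm:rigid}. Conversely, the maps $x\mapsto x+a$, $x\mapsto x\vee a$, and $x\mapsto bx$ preserve meets, so proximity morphisms satisfy \eqref{eq:old} by Lemma~\ref{lem:lift}(3). This identifies the morphisms and proves (2). In both categories, composition extends that of $\mathbf{DeV}$.

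For (3), the relations satisfying all the axioms but cancellation are the ring proximities. Indeed, (Q1) and (P8) give $s\prec t\Rightarrow as\prec at$ for $s\ge0$, and translating by a constant gives it in general. So by Theorem~\ref{thm:simple}(2), cancellation is superfluous iff $A$ has no nontrivial ring $\ell$-ideals. The $\ell$-ideal generated by $a>0$ is $\{x:|x|\le ab\text{ for some }b\in A\}$, and it equals $A$ iff it contains $1$.
\end{proof}

For example, cancellation is superfluous over every Archimedean domain, but not over $\mathbb Z[x]$ ordered so that $x$ is a positive infinitesimal.

\end{document}
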